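\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,width={15cm},left=3cm,bottom=2.5cm,top=2.5cm,includeheadfoot]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dn}{\partial_{\mathbf n}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Prescribed nodal counts]{Prescribing the nodal count of all eigenfunctions by means of shrinking tubes}
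\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq3$ and let $(n_k)$ be integers with $n_1=1$ and $2\leq n_k\leq k$ for $k\geq2$, as Courant's theorem requires. We prove that, if $n_k$ and $k-n_k$ both tend to infinity, however slowly, then there is a smooth unbounded domain of $\R^N$, with discrete and simple Dirichlet spectrum, whose $k$-th eigenfunction has exactly $n_k$ nodal domains for every $k$. The domain consists of chambers joined by thin tubes, and its nodal domains are read off from the singular profiles which the eigenfunctions develop at the junctions. We also treat the two extreme regimes. On every domain with discrete spectrum, of finite volume or not, the nodal deficiency is unbounded. On the other hand, from any bounded smooth domain one can remove an open set of arbitrarily small capacity so that all eigenfunctions but the first have exactly two nodal domains.
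\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper deals with the nodal domains of Dirichlet eigenfunctions on sets made of chambers joined by thin tubes. For two chambers, Felli and Terracini \cite{FT} showed that an eigenfunction living in one of them, once renormalized in the other, converges to a profile with a pole of order $N-1$ at the junction, and that it has one sign near that point; the profile and the normalization were then identified in \cite{AFT}. A thin tube thus carries a sign from one chamber to the next. Our purpose is to find out how much control over nodal domains this gives. We shall see that it is enough to prescribe the number of nodal domains of all the eigenfunctions at the same time.

Let $\nu(u)$ be the number of nodal domains of $u$. The \emph{nodal count} of a domain is the sequence $\nu(u_k)$, where $(u_k)$ is an orthonormal basis of eigenfunctions ordered by their eigenvalues. It has been studied as a signature of quantum chaos \cite{BGS} and as the datum of inverse problems, on manifolds \cite{Klawonn} and on quantum graphs \cite{Band}. By Courant's theorem and orthogonality, a nodal count $(n_k)$ satisfies
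\begin{equation}\label{eq:courant}
n_1=1,\qquad 2\leq n_k\leq k\quad\text{for all }k\geq2 .
\end{equation}
The basic problem is to decide what other restrictions there are.

From above, Pleijel's theorem \cite{Pleijel,BM,vdBG} gives $\limsup_k n_k/k\leq\gamma_N<1$ on domains of finite volume. Analogues for Schr\"odinger operators are known under structural assumptions on the potential \cite{CHH,CL}. From below, it is not even known whether the nodal count must be unbounded; this question, usually attributed to T.~Hoffmann-Ostenhof, is discussed in \cite[\S 6.1]{BHH}. Sequences of eigenfunctions with two nodal domains go back to Stern and Lewy \cite{Lewy}. Jung and Zelditch \cite{JZ} found closed three-manifolds on which a subsequence of density one has two nodal domains, and a special eigenbasis of the flat three-torus all of whose nonconstant elements do. Finitely many eigenfunctions are controlled under singular perturbations in \cite{MS,AGL}. We are not aware of earlier work in which a whole nodal count is prescribed. For eigenvalues, the use of graph-like domains to realize given data is due to Colin de Verdi\`ere \cite{CdV}, and constructions with infinitely many rooms appear in \cite{HKP}.

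Throughout the paper $N\geq3$, a domain is a connected open subset of $\R^N$, and functions are extended by zero. We write $\lambda_k(\Omega)$ for the min-max values of the Rayleigh quotient on $H^1_0(\Omega)$, and say that $\Omega$ has \emph{discrete spectrum} if $\lambda_k(\Omega)\to\infty$. Our main result says that, away from the two ends of the range \eqref{eq:courant}, there is no further restriction.

\begin{Theorem}\label{t:main}
Let $(n_k)_{k\geq1}$ be integers satisfying \eqref{eq:courant} and
\begin{equation}\label{eq:hyp}
n_k\to\infty,\qquad k-n_k\to\infty .
\end{equation}
Then there exists a domain $\Omega\subset\R^N$ with $C^\infty$ boundary and discrete spectrum such that all its Dirichlet eigenvalues are simple and
$$
\nu(u_k)=n_k\quad\text{for every }k\geq1 .
$$
\end{Theorem}

No monotonicity and no rate are required in \eqref{eq:hyp}. Thus the nodal count may grow as slowly as one likes, its set of values may be any infinite set of positive integers containing $1$ and $2$, and $n_k/k$ may converge to any number in $[0,1]$. Our domain is unbounded and has infinitely many handles. Its volume is necessarily infinite when $\limsup_k n_k/k>\gamma_N$.

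In particular Pleijel's bound fails for domains with discrete spectrum. A weaker statement survives, and it shows that the second condition in \eqref{eq:hyp} cannot be dropped.

\begin{Theorem}\label{t:def}
Let $\Omega\subset\R^N$ be any domain with discrete spectrum and let $(u_k)$ be any ordered orthonormal basis of eigenfunctions. Then
$$
\limsup_{k\to\infty}\frac{k-\nu(u_k)}{\lambda_k(\Omega)^{N/2}}>0 .
$$
\end{Theorem}

\begin{Corollary}\label{c:iff}
Let $n_1=1$, $2\leq n_{k+1}\leq n_k+1$ for all $k$, and $n_k\to\infty$. Then $(n_k)$ is a nodal count of a domain of $\R^N$ with discrete spectrum if and only if $k-n_k\to\infty$.
\end{Corollary}

Whether the first condition in \eqref{eq:hyp} can be dropped includes Hoffmann-Ostenhof's question, which we do not settle for open sets. We do answer it, in the negative, for bounded quasi-open sets. For open sets $G$ and $A$ let
$$
H^1_0(G;A)=\{u\in H^1_0(G):\ u=0\text{ a.e. in }A\}.
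$$
This is the space $H^1_0$ of a quasi-open set, see \cite{BB}, and the Dirichlet integral on it defines the Dirichlet Laplacian of $G\setminus A$. A \emph{splitting} of $u\in H^1(\R^N)$ into $m$ \emph{pieces} is a decomposition
$$
u=w_1+\dots+w_m,\qquad w_i\in H^1(\R^N)\setminus\{0\},\qquad w_iw_j=0\text{ a.e. for }i\neq j,
$$
and we let $\nu(u)$ be the supremum of such $m$. For an eigenfunction of an open set this is the usual number. Indeed its restriction to a nodal domain $D$ lies in $H^1_0(D)$, while $w_i/u\in H^1_{\rm loc}(D)$ takes only the values $0,1$ and is therefore constant in $D$.

\begin{Theorem}\label{t:two}
Let $G\subset\R^N$ be a bounded smooth domain and $\delta>0$. There exists an open set $A\subset G$ of capacity less than $\delta$ such that the Dirichlet Laplacian of $G\setminus A$ has infinitely many eigenvalues, all of them simple, and $\nu(u_k)=2$ for every $k\geq2$.
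\end{Theorem}

The proof of Theorem \ref{t:main} rests on an extension of the blow-up of \cite{FT} to networks. An eigenfunction which lives in one chamber reaches each of the others along the shortest path, for a distance which measures the decay in the tubes, and there it looks like the Poisson kernel with pole at the entrance. In a ball whose first eigenvalue lies slightly below the energy, this kernel has a second nodal domain. Adding one tube decides whether that domain stays isolated or joins another one, so each ball is a switch, which can be set separately for different eigenfunctions. At high energy a ball gets out of control, but by then it is outnumbered by more recent ones. Since only the first transversal mode of each tube matters, we use the maximum principle and the boundary Harnack theory in place of the frequency function of \cite{FT}.

Section \ref{sec:prof} deals with a single chamber. In section \ref{sec:blow} we perform the blow-up in a network and compute the number of nodal domains. Section \ref{sec:gen} contains the inductive step for Theorem \ref{t:main}. Sections \ref{sec:inside} and \ref{sec:high} provide the lemmas behind Theorems \ref{t:two} and \ref{t:def}, and section \ref{sec:proofs} completes the proofs.

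\section{Profiles in a chamber}\label{sec:prof}

A \emph{chamber} is a bounded domain $G$ with $C^\infty$ boundary. We denote by $\sigma(G)$ its Dirichlet spectrum, by $\mathbf n$ the outer normal, and by $\rho$ a smooth positive function in $G$ which equals the distance from $\partial G$ near $\partial G$.

We begin with the semicontinuity of the nodal count, in a form which allows unbounded and irregular perturbations; compare \cite{MS,AGL}. By $\lambda_k(\cH)$ we mean the min-max values on the space $\cH$.

\begin{Lemma}\label{l:usc}
Let $G$ be a chamber whose first $K$ eigenvalues are simple, with normalized eigenfunctions $u_k$. Let $\Lambda>\lambda_K(G)$ and $\theta>0$. There is $\delta>0$ with the following property. Let $\cH=H^1_0(\Omega;A)$ either contain $H^1_0(G)$ or be contained in it, and assume
$$
|\lambda_k(\cH)-\lambda_k(G)|\leq\delta\quad(k\leq K),\qquad \lambda_{K+1}(\cH)\geq\Lambda .
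$$
Then for $k\leq K$ the number $\lambda_k(\cH)$ is a simple eigenvalue, with a normalized eigenfunction $u_k'$ such that $\|u_k'-u_k\|_2<\theta$ and $\nu(u_k')\leq\nu(u_k)$. If $\nu(u_k')=\nu(u_k)$, the pieces of maximal splittings of $u_k'$ and $u_k$ can be matched at $L^2$-distance less than $\theta$.
\end{Lemma}
\begin{pf}
It suffices to consider a sequence $\cH_m$ along which $\delta\to0$, and to pass freely to subsequences. The first eigenfunction of the smaller of the spaces $\cH_m$, $H^1_0(G)$ almost minimizes the Rayleigh quotient on the larger one, so by the spectral gap it is close to the first eigenfunction of the latter. Using orthogonality and induction on $k$ we get $u_k^m\to u_k$ in $L^2$ for $k\leq K$, up to sign.

Let $u_k^m=\sum_{i=1}^p t_i^mz_i^m$ be a splitting, with $\|z_i^m\|_2=1$ and $t_i^m\in(0,1]$. The pieces are dominated by $|u_k^m|$, hence belong to $\cH_m$, and testing the equation with them gives $\|\nabla z_i^m\|_2^2=\lambda_k(\cH_m)$. We may assume $t_i^m\to t_i$, and $z_i^m\to z_i$ weakly in $H^1$ and a.e. Since $\lambda_k(G)<\Lambda$, the projection of $z_i^m$ on the span of $u_1^m,\dots,u_K^m$ stays away from zero. Hence $z_i\not\equiv0$ in $G$. From $u_k^mz_i^m=t_i^m(z_i^m)^2$ we obtain $u_kz_i=t_iz_i^2$, and $u_k\neq0$ a.e. in $G$ forces $t_i>0$. Thus $u_k=\sum t_iz_i$ is a splitting into $p$ pieces. The pieces converge in $L^2$ by dominated convergence, and all the assertions follow.
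\end{pf}

We shall use some classical facts on the equation
\begin{equation}\label{eq:E}
-\Delta v=Ev .
\end{equation}
By the Faber--Krahn inequality, and because the torsion function of $U$ is at most $C|U|^{2/N}$, there is $c_N>0$ such that, on every bounded open set $U$ with $|U|\leq c_NE^{-N/2}$, the comparison principle holds for \eqref{eq:E} and
\begin{equation}\label{eq:MP}
\sup_U|v|\leq2\sup_{\partial U}|v|\quad\text{for all solutions }v\in C(\overline U).
\end{equation}
For $E\notin\sigma(G)$ and $P\in\partial G$, let $\cK^G_{E,P}$ be the Poisson kernel, that is the solution of \eqref{eq:E} with boundary datum $\delta_P$. It is smooth on $\overline G\setminus\{P\}$ and comparable to $\rho(x)|x-P|^{-N}$ near $P$. If $E<\lambda_1(G)$, then $\cK^G_{E,P}/\rho$ is positive on $\overline G\setminus\{P\}$. The Martin representation \cite{Ancona} gives the following.
\begin{itemize}
\item[(B)] If a solution of \eqref{eq:E} in $G\cap B(P,r)$ vanishes on $\partial G\setminus\{P\}$ and is bounded below, then it is the sum of $c\,\cK^G_{E,P}$, with $c\geq0$, and of a function which is smooth up to $P$.
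\end{itemize}

A \emph{profile} of energy $E$ in $G$ is either an eigenfunction for a simple eigenvalue $E$, or a nonzero multiple of some $\cK^G_{E,P}$. For a profile $v$ we let $\tilde v$ be the continuous extension of $v/\rho$ to $\overline G$, with value $\pm\infty$ at the pole. We identify the nodal domains of $v$ with the components of $\{\tilde v\neq0\}\subset\overline G$, so that they may contain boundary points. By \eqref{eq:MP},
\begin{equation}\label{eq:vol}
\text{a nodal domain which does not contain the pole has volume}>c_NE^{-N/2}.
\end{equation}

\begin{Definition}
A profile $v$ is \emph{stable} if, for each sign $\sigma$, the set $\{\sigma\tilde v\geq0\}$ is covered by pairwise disjoint compact sets, each of which contains exactly one nodal domain of sign $\sigma$.
\end{Definition}

This is the case if $\tilde v$ has no zeros, or if there is exactly one nodal domain of each sign. It is also the case if $0$ is a regular value of both $\tilde v$ and $\tilde v|_{\partial G}$, for then the closures of the nodal domains will do. By a \emph{deformation} of $G$ in $\Gamma\subset\partial G$ we mean the displacement of the boundary by $h\mathbf n$, with $h\in C_c^\infty(\Gamma)$ small. Profiles whose pole is not in $\overline\Gamma$ depend smoothly on the deformation, see \cite{Henry}.

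\begin{Lemma}\label{l:open}
Let $v$ be a stable profile, and mark finitely many points of $\partial G$ where $\tilde v\neq0$. After a small enough deformation away from the pole and the marked points, the profile is still stable and has the same number of nodal domains. The marked points keep their signs and their distribution among the nodal domains.
\end{Lemma}
\begin{pf}
After pulling back to $G$, the change in $\tilde v$ is uniformly small. In each nodal domain $D$ choose a compact connected set $C_D$, containing the pole and the marked points which lie in $D$, so that $|G\setminus\bigcup C_D|<\frac12c_NE^{-N/2}$. The new profile has the sign of $D$ on $C_D$, and by \eqref{eq:vol} each of its nodal domains contains some $C_D$. For each sign $\sigma$, enlarge the sets in the definition of stability to pairwise disjoint compact neighborhoods $F_D$. They cover the new set $\{\sigma\tilde v\geq0\}$, and so each of them contains exactly one new nodal domain of sign $\sigma$.
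\end{pf}

The next lemma is a variant of the genericity theorems of Micheletti and Uhlenbeck \cite{Micheletti,Uhlenbeck}.

\begin{Lemma}\label{l:gen}
Let $\Gamma\subset\partial G$ be nonempty and relatively open, let $\mathcal P\subset\partial G\setminus\overline\Gamma$ be finite, and let $K\geq1$. Fix finitely many kernels $\cK^G_{E,P}$ with $P\in\mathcal P$. There are arbitrarily small deformations in $\Gamma$, outward or inward as we please, after which the first $K$ eigenvalues are simple, and the first $K$ eigenfunctions and the given kernels are stable and satisfy $\tilde v\neq0$ on $\mathcal P$.
\end{Lemma}
\begin{pf}
Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of a multiple eigenspace. By Hadamard's formula the derivatives of its branches are the eigenvalues of the matrix $-\int h\,\dn\phi_i\,\dn\phi_j$. By unique continuation $\dn\phi_1\dn\phi_2\not\equiv0$ on $\Gamma$, so this matrix is not scalar for some $h$ of the desired sign. Finitely many such deformations make the first $K$ eigenvalues simple.

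By Lemma \ref{l:open} it is now enough to treat one profile $v$, of energy $E$. Shrink $\Gamma$ so that $\dn v\neq0$ on $\overline\Gamma$. Call $g\in C_c^\infty(\Gamma)$ admissible if $v$ is a kernel, or if $v$ is an eigenfunction and $\int g\,\dn v=0$. The derivative $\dot v$ in the direction $h=-g/\dn v$ then solves \eqref{eq:E} with $\dot v=g$ on $\partial G$. Let $x$ be a zero of $\tilde v$. Let $\Phi$ solve $-\Delta\Phi-E\Phi=\delta_x$ with zero boundary values if $x\in G$, and \eqref{eq:E} with boundary datum $\delta_x$ if $x\in\partial G$. When $v$ is an eigenfunction, $\Phi$ exists by the Fredholm alternative because $\tilde v(x)=0$. Green's formula gives
$$
(\dot v/\rho)(x)=-\int_\Gamma g\,\dn\Phi .
$$
If this vanished for all admissible $g$, then $\Phi-cv$ would have zero Cauchy data on $\Gamma$ for some constant $c$. Hence $\Phi=cv$, which is absurd since $\Phi$ is singular at $x$.

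By compactness there are directions $h_1,\dots,h_p$ such that at each zero of $\tilde v$ one of the corresponding derivatives is nonzero. Add $h_0\in C_c^\infty(\Gamma)$, with $h_0\geq0$ and $h_0=1$ on their supports, and let $v_t$ be the profile after the deformation $\sum_{i=0}^pt_ih_i$. For small $t$, the $t$-gradient of $\tilde v_t(x)$ is nonzero wherever $\tilde v_t(x)=0$. By the parametric Sard theorem, for almost every small $t$ zero is a regular value of $\tilde v_t$ and of its restriction to the boundary, and $\tilde v_t\neq0$ on $\mathcal P$. Finally, the deformation is outward for all $t$ in an open cone, and inward in the opposite cone.
\end{pf}

Our switches will be based on the following observation.

\begin{Lemma}\label{l:ball}
There is $q=q(N)>1$ such that every ball $R$ satisfies $\lambda_2(R)\geq q^3\lambda_1(R)$ and has the following property. If $\lambda_1(R)<E<q^3\lambda_1(R)$ and $Q\in\partial R$, then $\cK^R_{E,Q}$ has exactly two nodal domains, a positive one containing $Q$ and a negative one containing the antipodal point.
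\end{Lemma}
\begin{pf}
By scaling we may fix $R$. Let $\phi>0$ be its first normalized eigenfunction. As $E\to\lambda_1(R)$, the pole of the resolvent gives $(\lambda_1(R)-E)\cK^R_{E,Q}\to\tilde\phi(Q)\phi$ in $C^1_{\rm loc}(\overline R\setminus\{Q\})$. So the antipodal point lies in a negative nodal domain when $E$ is slightly larger than $\lambda_1(R)$. Every nodal domain not containing $Q$ has first eigenvalue $E$, and two of them would give $\lambda_2(R)\leq E$.
\end{pf}

\section{Blow-up in the chambers}\label{sec:blow}

A \emph{network} consists of finitely many chambers $G_i$ with disjoint closures and finitely many disjoint segments $e=[P,Q]$, with weights $w_e>0$. Each segment joins two different chambers and meets $\bigcup\overline{G_i}$ only at its endpoints, orthogonally to the boundaries. The endpoints are the \emph{junctions}. We assume that the resulting weighted graph is connected. Let $j_N^2$ be the first Dirichlet eigenvalue of the unit ball of $\R^{N-1}$. The tube around $e$ is the set of points at distance less than
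$$
a_e=\e\,j_N|P-Q|/w_e
$$
from $e$. Let $\Omega^\e$ be the union of the chambers and the tubes, made smooth by adding points within distance $2a_e$ of the junctions.

We fix a chamber $G_s$, the \emph{source}, and a profile $v_s$ of energy $E$ in $G_s$, whose pole (if any) is not a junction. We assume
\begin{equation}\label{eq:N1}
E\notin\sigma(G_i)\text{ for }i\neq s,\quad\text{and the shortest path from $G_s$ to each $G_i$ is unique.}
\end{equation}
Let $d_i$ be the weighted length of this path. If its last tube goes from $P\in\partial G_j$ to $Q\in\partial G_i$, we say that $G_i$ is \emph{entered} from $G_j$, and we define recursively
$$
v_i=\operatorname{sign}\big(\tilde v_j(P)\big)\,\cK^{G_i}_{E,Q}.
$$
As a counterpart of the nondegeneracy condition of \cite{FT} we assume
\begin{equation}\label{eq:N2}
\tilde v_i\neq0\text{ at all the junctions of $G_i$, for every }i .
\end{equation}

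As $\e\to0$ the Dirichlet resolvents of $\Omega^\e$ converge in norm to that of $\bigcup G_i$, see \cite{Daners}. If $v_s$ is an eigenfunction, let $v^\e$ be the eigenfunction of $\Omega^\e$ which converges to it, with eigenvalue $E_\e\to E$. If $v_s=\cK^{G_s}_{E,P}$, let $v^\e=\cK^{\Omega^\e}_{E,P}$ and $E_\e=E$. In the latter case, for a cut-off $\chi$ near $P$, the function $v^\e-\chi v_s$ solves a Dirichlet problem with a fixed smooth right-hand side. In both cases $v^\e-v_s\to0$ in $C^1$ on compact subsets of $\overline{G_s}$ free of junctions.

Fix a small $r>0$. If $P\in\partial G_i$ is a junction or the pole of $v_s$, let $B_P=G_i\cap B(P,r)$ and let $\Gamma_P=\overline{G_i}\cap\partial B(P,r)$ be its \emph{cap}, which is connected. By \eqref{eq:N2} we may assume that $\tilde v_i$ has one sign on $\overline{B_P}$. Let $X_i$ be $\overline{G_i}$ with these balls $B(P,r)$ removed. The \emph{neck} $N_e$ is the component of $\Omega^\e\setminus\bigcup X_i$ containing $e=[P,Q]$; it consists of the tube, $B_P$ and $B_Q$. We take $r$ and $\e$ so small that
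\begin{equation}\label{eq:small}
\big|\Omega^\e\setminus\textstyle\bigcup X_i\big|<\frac14c_NE^{-N/2}.
\end{equation}
Let $h_P$ solve $-\Delta h_P=E_\e h_P$ in $N_e$, with $h_P=\rho$ on $\Gamma_P$ and $h_P=0$ on the rest of $\partial N_e$. Then $0<h_P\leq C$. Let $y_Q$ be the point at distance $r/2$ from $Q$ on the inner normal, and $\tau_P=h_P(y_Q)$. Estimates of the following kind go back to \cite{BHM}.

\begin{Lemma}\label{l:tube}
As $\e\to0$ we have $\tau_P=e^{-(w_e+o(1))/\e}$. Moreover, for each $\delta>0$ and small $\e$, $h_P\leq C_\delta\,\tau_P$ in $B_Q\setminus B(Q,\delta)$.
\end{Lemma}
\begin{pf}
The second assertion follows from the Harnack inequality and the Carleson estimate \cite{Ancona} in the fixed Lipschitz domain $B_Q$.

Write $a=a_e$ and $\ell=|P-Q|$, and use coordinates $(t,y)\in\R\times\R^{N-1}$ with $P=(0,0)$, $Q=(\ell,0)$. Let $\psi>0$ be the first eigenfunction of the unit ball of $\R^{N-1}$. For $t\in[t_0,t_1]=[4a,\ell-4a]$ set
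$$
f(t)=a^{1-N}\int_{|y|<a}h_P(t,y)\psi(y/a)\,dy .
$$
By the Harnack and Carleson inequalities at scale $a$, the quantities $f(t)$, $h_P(t,0)$ and $\max_{|y|\leq a}h_P(t,y)$ are comparable, uniformly in $\e$. By \eqref{eq:MP}, $h_P\leq Cf(t)$ in the part of the neck beyond the section $t$. In particular $f(t_1)\leq Cf(t)$ and $\tau_P\leq Cf(t)$. Furthermore $f''=\kappa^2f$ with $\kappa^2=j_N^2a^{-2}-E_\e$, so that $\kappa\ell=w_e/\e+o(1)$ and
$$
f(t)=f(t_0)\frac{\sinh\kappa(t_1-t)}{\sinh\kappa(t_1-t_0)}+f(t_1)\frac{\sinh\kappa(t-t_0)}{\sinh\kappa(t_1-t_0)} .
$$
At $t_*=t_1-T/\kappa$ the last term is at most $Ce^{-T}f(t_*)$. For a large fixed $T$ it can be absorbed, and so $f(t_*)$ is comparable to $f(t_0)e^{-\kappa\ell}$. By comparison in $B_P$ we have $h_P(y_P)\geq c$. Harnack chains of $O(|\log\e|)$ balls join $y_P$ to $(t_0,0)$ and $(t_*,0)$ to $y_Q$. Hence $\e^C\leq f(t_0)\leq C$ and $\e^Cf(t_*)\leq\tau_P\leq Cf(t_*)$, which proves the first assertion.
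\end{pf}

\begin{Proposition}\label{p:blow}
Assume \eqref{eq:N1}--\eqref{eq:N2} and let $A_i=\sup_{X_i}|v^\e|/\rho$. Then, as $\e\to0$,
$$
A_i=e^{-(d_i+o(1))/\e}\qquad\text{and}\qquad \frac{v^\e}{A_i}\to\frac{v_i}{\sup_{X_i}|\tilde v_i|}\quad\text{in $C^1$ near }X_i\text{ in }\overline{G_i}.
$$
\end{Proposition}
\begin{pf}
We know this for $i=s$. Let $i\neq s$, and let $e=[P,Q]$ be any tube with $Q\in\partial G_i$ and $P\in\partial G_j$. In $N_e$ we write $v^\e=S_P+S_Q$, where $S_P$ is the solution equal to $v^\e$ on $\Gamma_P$ and to zero on the rest of $\partial N_e$, and similarly for $S_Q$. By comparison,
\begin{equation}\label{eq:S}
|S_Q|\leq CA_i,\qquad |S_P|\leq A_jh_P .
\end{equation}
Let $J_i$ be the maximum of $A_j\tau_P$ over these tubes. By \eqref{eq:S}, Lemma \ref{l:tube} and elliptic estimates, the family $v^\e/\max\{A_i,J_i\}$ is precompact in $C^1$ on compact subsets of $\overline{G_i}$ free of junctions.

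If $J_i/A_i\to0$ along a sequence, a limit of this family is a nonzero bounded solution of \eqref{eq:E} which vanishes on $\partial G_i$ outside the junctions. By (B) it is an eigenfunction, against \eqref{eq:N1}. Therefore
\begin{equation}\label{eq:AJ}
A_i\leq CJ_i .
\end{equation}
Move from $G_i$ to a neighbor at which $J_i$ is attained, and repeat. Since $\tau_P\to0$, the amplitudes $A_j$ strictly increase along the way, so the walk visits no chamber twice and ends at the source. Thus \eqref{eq:AJ} and Lemma \ref{l:tube} give
\begin{equation}\label{eq:upper}
A_i\leq e^{-(d_i+o(1))/\e}\quad\text{for all }i .
\end{equation}

We conclude by induction on $d_i$. Let $G_i$ be entered from $G_j$ through $[P,Q]$, and let $\sigma$ be the sign of $\tilde v_j(P)$. By the inductive hypothesis $\sigma v^\e\geq cA_j\rho$ on $\Gamma_P$. Hence $\sigma S_P\geq cA_jh_P$, and $A_j\tau_P=e^{-(d_i+o(1))/\e}$. By \eqref{eq:upper} and the uniqueness of the shortest path, the contributions of the other tubes to $J_i$ are exponentially smaller. So $J_i=A_j\tau_P$.

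Let $w$ be the limit of $v^\e/J_i$ along a subsequence. By \eqref{eq:S} and \eqref{eq:AJ}, $w$ is bounded near the junctions other than $Q$. In $B_Q$ it differs by a bounded function from $\sigma g$, where $g=\lim\sigma S_P/J_i$. Here $g\geq0$, $g(y_Q)\geq c$, and $g=0$ on $\partial B_Q\setminus\{Q\}$, so $g$ is unbounded by (B) and \eqref{eq:MP}. By (B) there is $c'>0$ such that $w-c'v_i$ is smooth in $\overline{G_i}$ and vanishes on the boundary. By \eqref{eq:N1}, $w=c'v_i$. Thus $A_i$ is comparable to $J_i$, and the limit of $v^\e/A_i$ is the stated one along every subsequence.
\end{pf}

Consider now the nodal domains of all the $v_i$ together. Two of them are \emph{linked} if they have the same sign and contain the two ends of a segment $e$. The equivalence classes generated by this relation will be called \emph{classes}.

\begin{Proposition}\label{p:count}
Assume \eqref{eq:N1}--\eqref{eq:N2} and that all the $v_i$ are stable. Mark finitely many boundary points of the chambers, other than junctions, where $\tilde v_i\neq0$. For small $\e$, the profile $v^\e$ is stable and $\nu(v^\e)$ equals the number of classes. The marked points keep their signs, and two of them lie in the same nodal domain of $v^\e$ if and only if they belong to the same class.
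\end{Proposition}
\begin{pf}
Take $r$ so small that the marked points, except the pole of $v_s$, lie in $X=\bigcup X_i$. If $D$ is a nodal domain of $v_i$, then $D\cap X$ is connected, because the caps are. Choose a compact connected set $C_D\subset D\cap X$ containing the caps and the marked points of $D\cap X$. By \eqref{eq:small} we may arrange that $|\Omega^\e\setminus\bigcup C_D|<\frac12c_NE^{-N/2}$.

By Proposition \ref{p:blow}, $\tilde v^\e$ has the sign of $D$ on $C_D$. It also has one sign on the closed half-ball at the pole of $v_s$. By \eqref{eq:vol}, every nodal domain of $v^\e$ contains some $C_D$. If the two caps of a neck have the same sign, then $\tilde v^\e$ has this sign on the whole closed neck, by the comparison principle and Hopf's lemma. So the sets $C_D$ of one class lie in a single nodal domain.

It remains to separate the classes, say the positive ones. For positive $D$ let $F_D$ be as in the proof of Lemma \ref{l:open}. For small $\e$ these sets cover $X\cap\{\tilde v^\e\geq0\}$. To a positive class associate the union of the sets $F_D\cap X$ with $D$ in the class, of the closed necks having an end in such a $D$, and of the closed half-ball at the pole of $v_s$ if the pole belongs to the class. Intersect this union with $\{\tilde v^\e\geq0\}$. The compact sets so obtained cover $\{\tilde v^\e\geq0\}$, since necks with two negative ends are negative. They are pairwise disjoint: a closed neck meets $X$ only in its caps, a negative cap does not meet $\{\tilde v^\e\geq0\}$, and a positive cap lies in the set $F_D$ of its own nodal domain. Hence each of them contains exactly one positive nodal domain of $v^\e$.
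\end{pf}

\section{Adding a generation of chambers}\label{sec:gen}

In this section $(n_k)$ satisfies \eqref{eq:courant}--\eqref{eq:hyp}, and $q$ is the constant of Lemma \ref{l:ball}. At each stage of the construction the first $K$ eigenfunctions have the right counts, and $M$ Poisson kernels are prepared to receive the next $M$ eigenfunctions.

\begin{Definition}\label{d:stage}
A \emph{stage} consists of a number $L$, a chamber $\Omega\subset\{x_1<L\}$, integers $K\geq1$ and $M\geq2$, distinct \emph{ports} $P_1,\dots,P_M\in\partial\Omega\cap\{x_1=L\}$ and energies $E_1,\dots,E_M$, such that:
\begin{enumerate}[\rm(S1)]
\item $\lambda_1(\Omega)<\dots<\lambda_K(\Omega)<E_1<\dots<E_M<\min\{\lambda_{K+1}(\Omega),qE_1\}$;
\item the eigenfunctions $u_1,\dots,u_K$ and the kernels $V_l=\cK^\Omega_{E_l,P_l}$ are stable; for each of them $\tilde v\neq0$ at all the ports, and ports of the same sign lie in the same nodal domain;
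\item $\nu(u_k)=n_k$ for $k\leq K$, $\nu(V_1)=n_{K+1}$, and $1\leq n_{K+l}-\nu(V_l)\leq l-1$ for $2\leq l\leq M$;
\item for all $k>M$ we have $k-n_k\geq K+1$ and $n_k\geq B+3$, where $B=c_N^{-1}(q^2E_1)^{N/2}(|\Omega|+1)$.
\end{enumerate}
We also admit an \emph{initial stage} with $\Omega=\emptyset$, $L=K=0$ and no ports, under the conventions $\lambda_1(\emptyset)=\infty$ and $\nu(V_l)=1$.
\end{Definition}

An initial stage exists: (S3) is then \eqref{eq:courant}, and with $E_1=1$ condition (S4) holds for large $M$ by \eqref{eq:hyp}.

\begin{Proposition}\label{p:step}
Given a stage and $\eta>0$, there is a stage, denoted by primes, such that $\Omega\subset\Omega'$, $\Omega'\setminus\Omega\subset\{x_1>L-1\}$, $L'\geq L+1$, $K'>K$, $E_1'>E_1$,
\begin{equation}\label{eq:close}
\lambda_k(\Omega')>\lambda_k(\Omega)-\eta\quad(k\leq K),\qquad\lambda_{K+1}(\Omega')>E_1-\eta,
\end{equation}
and one of the following holds:
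\begin{enumerate}[\rm(I)]
\item $\lambda_{K+1}(\Omega)<q^2E_1$, and $\lambda_{K'+i}(\Omega')\geq\min\{\lambda_{K+1+i}(\Omega),q^3E_1\}-\eta$ for all $i\geq1$;
\item $E_1'>qE_1$.
\end{enumerate}
\end{Proposition}
\begin{pf}
We are in case I if $\lambda_{K+1}(\Omega)<q^2E_1$, and then we set $K'=K+M+1$. Otherwise we are in case II and we set $K'=K+M$. For the initial stage, everything below which refers to $\Omega$ or to the chambers $z_l$ is omitted.

\smallskip
\emph{Step 1: preparation.} Let $R_1,\dots,R_M\subset\{x_1>L+1\}$ be balls with disjoint closures and $\lambda_1(R_l)=E_l$. We shall have $E_1'<q^2E_1$ and $|\Omega'|\leq|\Omega|+\sum|R_l|+1$. By \eqref{eq:hyp} we can therefore fix now an integer $M'\geq2$ for which (S4) will hold at the new stage.

We apply Lemma \ref{l:gen} twice, with small outward deformations in $\{L-1<x_1<L\}$, and keep the name $\Omega$. By Lemma \ref{l:open}, (S1)--(S3) are preserved. The first deformation makes $\mu=\lambda_{K+1}(\Omega)$ simple, with a stable eigenfunction $\phi$ such that $\tilde\phi\neq0$ at the ports. We then choose $E_1'<\dots<E'_{M'}<qE_1'$ in the interval
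$$
\big(\mu,\min\{\lambda_{K+2}(\Omega),q^2E_1\}\big)\ \text{ in case I},\qquad \big(qE_1,\min\{\mu,q^2E_1\}\big)\ \text{ in case II}.
$$
The second deformation preserves all this and makes the kernels $W_j=\cK^\Omega_{E_j',P_1}$ stable, with $\tilde W_j\neq0$ at the ports.

In case I let $m$ be the number of nodal domains of $\phi$ which contain no port. Let $m_j$ be the number of nodal domains of $W_j$ which contain no port of positive sign, with $m_j=0$ for the initial stage. By \eqref{eq:vol}, $m\leq B$ and $m_j\leq B$. Define
\begin{align*}
&s_1=0,\qquad s_l=n_{K+l}-\nu(V_l)-1\quad(2\leq l\leq M),\\
&s=n_{K'}-m-2\ \text{ in case I},\qquad s=0\ \text{ in case II},\\
&c_j=\max\{m_j+2,\ n_{K'+j}-j+1\},\qquad s_j'=c_j-m_j-2\quad(1\leq j\leq M').
\end{align*}
By (S3), $0\leq s_l\leq l-2$ for $l\geq2$. By (S4) we have $B+3\leq n_{K'}\leq M$ in case I, and $B+3\leq n_{K'+j}\leq M+j$ in both cases. Hence $0\leq s,s_j'\leq M-1$ and
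\begin{equation}\label{eq:cj}
c_1=n_{K'+1},\qquad 1\leq n_{K'+j}-c_j\leq j-1\quad(j\geq2).
\end{equation}

\smallskip
\emph{Step 2: the network.} Its chambers are $\Omega$, the balls $R_l$, and \emph{small chambers} $a_l,b_l,z_l$ for $l\leq M$ and $y_j$ for $j\leq M'$. Its tubes are listed below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l}
weight & chambers joined\\ \hline
$1$ & $R_l$ and $a_l$, $R_l$ and $b_l$, at antipodal points of $\partial R_l$\\
$9$ & $\Omega$ and $z_1$, at the port $P_1$\\
$10$ & $\Omega$ and $z_l$, at the port $P_l$, for $l\geq2$\\
$10$ & $a_l$ and $z_l$; \ $a_l$ and $a_i$ for $i<l$; \ $a_l$ and $y_j$ for all $l,j$\\
$11$ & $b_i$ and $a_l$ for $i\leq s_l$; \ $b_i$ and $z_i$ for $i\leq s$; \ $b_i$ and $y_j$ for $i\leq s_j'$\\
$100$ & any two small chambers
\end{tabular}
\end{center}
The tubes of weight $11$ set the switches. We perturb the weights slightly, so that all shortest paths become unique and strict inequalities between lengths of simple paths persist.

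To realize this network, choose disjoint short segments: one issuing from each $P_l$ in the direction of the $x_1$-axis, two issuing radially from each $R_l$, and the others anywhere in $\{x_1>L\}$, away from the balls. Choose $L'\geq L+1$ beyond all of these, and distinct points $P_j'\in\{x_1=L'\}$. Each small chamber has to touch finitely many free endpoints, orthogonally to the segments, and $y_j$ has also to touch $P_j'$. Put a tiny tangent ball at each of these points, inside the slab $\{L<x_1<L'\}$, and connect the balls of each chamber by smoothed thin neighborhoods of disjoint arcs. This is possible since $N\geq3$. We make the small chambers so thin that their total volume is less than $1/2$ and their first eigenvalues exceed $q^3E_1$.

We take $\Omega'=\Omega^\e$ with $\e$ small, and the $P_j'$ as new ports. Below $q^3E_1$, the spectrum of the union of the chambers consists of eigenvalues of $\Omega$ and of $E_1,\dots,E_M$. Its first $K'$ eigenvalues are thus $\lambda_1(\Omega),\dots,\lambda_K(\Omega),E_1,\dots,E_M$, followed by $\mu$ in case I, and the next one exceeds $E'_{M'}$. Spectral convergence gives (S1) for the new stage, \eqref{eq:close}, and (I) or (II). Note that (I) amounts to finitely many inequalities.

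\smallskip
\emph{Step 3: counting.} We apply Proposition \ref{p:count} to four kinds of sources, marking the points $P_j'$. All the energies are less than $q^2E_1$. So the profile in a small chamber has one sign, up to the boundary, and the tubes of weight $100$ put all the small chambers of one sign into one class. The profile in $R_i$ has one sign if $E\leq E_i$. If $E>E_i$ it has, by Lemma \ref{l:ball}, a \emph{near} nodal domain containing the entrance and a \emph{far} one, of opposite sign, containing the other junction. The profile in $\Omega$ will be one of $u_k,V_l,\phi,W_j$. Thus \eqref{eq:N1}, \eqref{eq:N2} and stability hold in all cases, and (S2) follows for the new stage. It remains to count the classes.

(a) \emph{Source $u_k$ in $\Omega$, with $k\leq K$.} Each new chamber has one sign and is linked to a nodal domain of the chamber from which it is entered. So each class contains a nodal domain of $u_k$. Two such domains in the same class would have the same sign and would both contain ports, which (S2) excludes. There are $n_k$ classes.

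(b) \emph{Source the positive eigenfunction of $R_l$.} The chambers $a_l$ and $b_l$ are at distance $1$. The other $a_i$, the $y_j$ and $z_l$ are entered from $a_l$, at distance $11$. For $i\neq l$, both $R_i$ and $z_i$ are entered from $a_i$, at distances $12$ and $21$. For $i\neq l$ the chamber $b_i$ is entered from $a_l$, at distance $12$, if $i\leq s_l$, and otherwise from $R_i$, at distance $13$. Finally $\Omega$ is entered from $z_l$, and its profile is $V_l$.

So all the small chambers are positive, except the $b_i$ with $s_l<i<l$. The positive nodal domains of the new chambers form a single class, which by (S2) contains exactly one nodal domain of $V_l$. The other nodal domains of $V_l$ are linked to nothing, since all the $z_i$ are positive. The far domains of the $R_i$ with $i\leq s_l$ are also linked to nothing, since these $b_i$ are positive. The far domains with $s_l<i<l$ and their chambers $b_i$ form one more class, which is present exactly when $l\geq2$. The total is $\nu(V_1)=n_{K+1}$ for $l=1$, and $\nu(V_l)+s_l+1=n_{K+l}$ for $l\geq2$.

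(c) \emph{Source $\phi$ in $\Omega$, in case I.} Each $z_i$ is entered from $\Omega$, then $a_i$ from $z_i$, and $R_i$ from $a_i$. The chamber $b_i$ is entered from $z_i$ if $i\leq s$, because $11<10+1+1$, and from $R_i$ otherwise. Thus the far domain of $R_i$ is linked to nothing if $i\leq s$, and to $b_i$ otherwise. Since $s<M$, the chambers $a_M$ and $b_M$ have opposite signs, and the small chambers make up exactly two classes. These contain the near domains and the nodal domains of $\phi$ which contain ports. The total is $m+2+s=n_{K'}$.

(d) \emph{Source $\cK^{y_j}_{E_j',P_j'}$ in $y_j$.} Each $a_i$ is entered from $y_j$, and $R_i$ and $z_i$ from $a_i$. The other chambers $y_{j'}$ are entered from some $a_i$. The chamber $b_i$ is entered from $y_j$ if $i\leq s_j'$, and from $R_i$ otherwise. Finally $\Omega$ is entered from $z_1$, at distance $29$, and its profile is $W_j$. All the small chambers are positive except the $b_i$ with $i>s_j'$, and $b_M$ is one of these. They give two classes, and $s_j'$ far domains and $m_j$ nodal domains of $W_j$ are linked to nothing. The total is $m_j+2+s_j'=c_j$.

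By (a)--(c) the $k$-th eigenfunction of $\Omega'$ has $n_k$ nodal domains for $k\leq K'$. By (d) and \eqref{eq:cj} the rest of (S3) holds as well.
\end{pf}

\section{Tubes inside a chamber}\label{sec:inside}

A nodal domain need not reach the boundary, and then no external tube can be attached to it. We get round this by running the tube through a thin obstacle. Obstacles of small capacity along curves were used in a nodal problem by Kennedy \cite{Kennedy}. Recall that the removal of a set of small capacity changes each eigenvalue little \cite{RT,Daners}, and that smooth arcs have zero capacity when $N\geq3$.

\begin{Lemma}\label{l:pipe}
Let $G$ be a chamber whose first $k$ eigenvalues are simple, and let $\nu(u_k)\geq3$. For every $\delta>0$ there is a chamber $G'\subset G$, with $G\setminus G'$ of capacity less than $\delta$, whose first $k$ eigenvalues are simple and whose $k$-th eigenfunction has fewer nodal domains than $u_k$.
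\end{Lemma}
\begin{pf}
Suppose not. By Lemma \ref{l:usc}, after reducing $\delta$, the $k$-th eigenfunction of every chamber $G'\subset G$ with $G\setminus G'$ of capacity less than $\delta$ has exactly $\nu(u_k)$ nodal domains. We make three modifications within this family, each much smaller than the preceding one. In each of them the eigenfunction converges in $C^1$, up to the boundary, away from the modified set. By the last assertion of Lemma \ref{l:usc}, two fixed closed balls which lie in different nodal domains still do so afterwards.

We may assume that $u_k$ has two positive nodal domains. Take small closed balls $\overline B(x_1,r)$ and $\overline B(x_2,r)$, one in each. First remove from $G$ two much smaller concentric closed balls $F_1,F_2$. The new eigenfunction is positive on $\partial B(x_i,r)$. By the comparison principle and Hopf's lemma, $\tilde u_k>0$ on the two closed annuli. So $\partial F_1$ and $\partial F_2$ lie in two different positive nodal domains.

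Next remove a thin neighborhood of a smooth arc joining $\partial F_1$ to $\partial F_2$, rounded so that the whole removed set $F$ is the closure of a smooth domain. Then $G\setminus F$ is a chamber, and we can keep the capacity of $F$ below $\delta$. Fix beforehand points $P_i\in\partial F_i$ away from the arc. Small closed half-balls at $P_1$ and $P_2$ still lie in two different positive nodal domains.

Finally add to $G\setminus F$ a very thin smoothed tube around an arc which runs from $P_1$ to $P_2$ through the interior of $F$. The new eigenfunction is positive on the caps of the two half-balls. The set formed by the half-balls and the tube has small volume, so the eigenfunction is positive throughout this set. The two half-balls now lie in the same nodal domain, a contradiction.
\end{pf}

\section{Nodal domains which meet a fixed ball}\label{sec:high}

In this section $\Omega$ is a domain with discrete spectrum, $(u_k)$ is an ordered orthonormal eigenbasis, $\lambda_k=\lambda_k(\Omega)$, $B_r=B(0,r)$ and $2^*=2N/(N-2)$. After a translation and a dilation we assume $\overline{B_R}\subset\Omega$ with $R=5\sqrt N$. Most eigenfunctions may be extremely small in $B_1$, so we first select good ones.

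\begin{Lemma}\label{l:remez}
There are $c,C>0$ and an infinite set $\mathcal I$ of indices such that, for $k\in\mathcal I$ and every measurable $S\subset B_2$,
$$
\|u_k\|_{L^{2^*}(S)}\geq(c|S|)^{C\sqrt{\lambda_k}}\,\|u_k\|_{L^{2^*}(B_2)} .
$$
\end{Lemma}
\begin{pf}
Domination by the free heat kernel gives $\sum_{\lambda_k\leq\Lambda}u_k(x)^2\leq C\Lambda^{N/2}$. Hence the series $\sum_ke^{-2\sqrt{\lambda_k}}\|u_k\|^2_{L^2(B_R)}$ converges, whereas $\sum_k\|u_k\|_{L^2(B_1)}^2=\infty$ by completeness. So for infinitely many $k$
$$
\|u_k\|_{L^2(B_R)}\leq e^{\sqrt{\lambda_k}}\|u_k\|_{L^2(B_1)} .
$$
For such large $k$, the harmonic function $H(x,t)=u_k(x)e^{\sqrt{\lambda_k}\,t}$ satisfies $\sup_{2Q}|H|\leq e^\beta\sup_Q|H|$, where $Q=[-2,2]^{N+1}$ and $\beta=C\sqrt{\lambda_k}\geq1$. The Remez inequality for harmonic functions, see \cite{LM}, states that in this situation
$$
\sup_Q|H|\leq\big(C|Q|/|T|\big)^{C\beta}\sup_T|H|\quad\text{for all measurable }T\subset Q .
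$$
We apply it to $T=S'\times[-2,2]$, where $S'$ is the part of $S$ on which $|u_k|$ does not exceed its median. This bounds the median from below and gives the claim.
\end{pf}

Let $f_N=|B_1|\lambda_1(B_1)^{N/2}$, so that the Faber--Krahn inequality reads $|U|\lambda_1(U)^{N/2}\geq f_N$. The next lemma plays the Remez inequality against the rapid growth of solutions in narrow sets. This idea is due to Chanillo, Logunov, Malinnikova and Mangoubi \cite{CLMM}.

\begin{Lemma}\label{l:local}
Let $0<\theta<1<r<2$. For all large $k\in\mathcal I$, every nodal domain $D$ of $u_k$ which meets $B_1$ satisfies $|D\cap B_r|>\theta f_N\lambda_k^{-N/2}$.
\end{Lemma}
\begin{pf}
Let $w$ be the restriction of $u_k$ to $D$, and set $V(t)=|D\cap B_t|$ and $F(t)=\|w\|_{L^{2^*}(B_t)}$. Suppose that $V(r)\leq\theta f_N\lambda_k^{-N/2}$. For a Lipschitz function $\chi$ vanishing outside $B_r$,
$$
\int|\nabla(\chi w)|^2=\lambda_k\int\chi^2w^2+\int|\nabla\chi|^2w^2\leq\theta^{2/N}\int|\nabla(\chi w)|^2+\int|\nabla\chi|^2w^2 .
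$$
The Sobolev and H\"older inequalities then give, for $1\leq t<t+h\leq r$,
$$
F(t)\leq Ch^{-1}\big(V(t+h)-V(t)\big)^{1/N}F(t+h).
$$
Divide $[t,t+\delta]\subset[1,r]$ into $p$ equal intervals. On at least half of them the increment of $V$ is at most $2V(t+\delta)/p$. On these the above factor is at most $1/2$, provided $p$ is the integer part of $c\,(\delta^N/V(t+\delta))^{1/(N-1)}$ with $c$ small. As $F$ is nondecreasing, $F(t)\leq2^{-p/2}F(r)$, and this is trivially true if $p=0$.

We combine this with Lemma \ref{l:remez} for $S=D\cap B_t$, and with $\sqrt{\lambda_k}\leq CV(t+\delta)^{-1/N}$. We obtain
$$
\log\frac1{V(t)}\geq c\,\delta^2\,V(t+\delta)^{-\alpha}-C,\qquad\alpha=\frac1{N(N-1)} .
$$
Thus the numbers $\ell_j=-\log V\big(1+2^{-j}(r-1)\big)$ satisfy $\ell_{j+1}\geq c\,4^{-j}e^{\alpha\ell_j}-C$, with constants independent of $k$ and $D$. When $k$ is large so is $\ell_0$, and since $e^2>4$ induction gives $\ell_j\geq\ell_0+2j/\alpha$. Hence $V(1)=0$, which is impossible if $D$ meets $B_1$.
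\end{pf}

\section{Proof of the main results}\label{sec:proofs}

\begin{pfn}{Theorem \ref{t:main}}
Starting from an initial stage, Proposition \ref{p:step} produces chambers $\Omega_1\subset\Omega_2\subset\dots$, integers $K_n\uparrow\infty$ and increasing first energies $e_n$. Let $\eta_n\leq2^{-n}$ be the parameter used to pass from $\Omega_n$ to $\Omega_{n+1}$. We choose it as follows.

Once $\Omega_n$ is known, fix $\Lambda_n\in(\lambda_{K_n}(\Omega_n),e_n)$. Let $\theta_n$ be $2^{-n-2}$ times the least $L^2$-norm of the restriction of a normalized eigenfunction $u_k(\Omega_m)$ to one of its nodal domains, over $m\leq n$ and $k\leq K_m$. Let $\delta_n$ be given by Lemma \ref{l:usc} for $\Omega_n,K_n,\Lambda_n,\theta_n$. We take
$$
\eta_n\leq2^{-n}\min_{1\leq m\leq n}\min\{\delta_m,\ e_m-\Lambda_m\}.
$$

Let $\Omega=\bigcup\Omega_n$. It is connected, and it has smooth boundary because each half-space $\{x_1<L\}$ is modified only finitely many times. Moreover $\lambda_k(\Omega)=\lim_n\lambda_k(\Omega_n)$.

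We claim that $e_n\to\infty$. Otherwise $e_n\uparrow e_*<\infty$, and alternative (I) holds for all $n\geq m$ if $m$ is large. Iterating it we find, for $n>m$,
$$
q^2e_*>\lambda_{K_n+1}(\Omega_n)\geq\min\{\lambda_{K_m+1+n-m}(\Omega_m),\,q^3e_m\}-2^{1-m}.
$$
Letting $n\to\infty$ and then $m\to\infty$ gives $q^2e_*\geq q^3e_*$, which is false. By \eqref{eq:close} we have $\lambda_{K_n+1}(\Omega)\geq e_n-1$, so $\Omega$ has discrete spectrum.

By \eqref{eq:close} and the choice of the $\eta_n$, both $H^1_0(\Omega_{n+1})$ and $H^1_0(\Omega)$ satisfy the hypotheses of Lemma \ref{l:usc} relative to $\Omega_n$. Fix $k$ and let $K_n\geq k$. The lemma, applied to $\Omega$, shows that $\lambda_k(\Omega)$ is simple, that $\nu(u_k(\Omega))\leq n_k$, and that $u_k(\Omega_n)\to u_k(\Omega)$ in $L^2$ up to sign. Applied to $\Omega_{n+1}$, it matches the $n_k$ nodal pieces of $u_k(\Omega_{n+1})$ with those of $u_k(\Omega_n)$ within $\theta_n$. By the choice of $\theta_n$, these pieces converge in $L^2$ to nonzero limits. They are bounded in $H^1$, so the limits form a splitting of $\pm u_k(\Omega)$. Hence $\nu(u_k(\Omega))=n_k$.
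\end{pfn}

\begin{pfn}{Theorem \ref{t:def}}
We use the notation of section \ref{sec:high}. Let $p_k$ be the number of nodal domains of $u_k$ which meet $B_1$, and $\mathcal N_k$ the number of Dirichlet eigenvalues of $B_1$ less than $\lambda_k$. We argue as in Courant's proof; compare \cite{AHH}. Consider the space spanned by the corresponding $\mathcal N_k$ eigenfunctions of $B_1$ and by the restrictions of $u_k$ to the nodal domains which do not meet $B_1$. The Rayleigh quotient is at most $\lambda_k$ on this space, and equality holds only for functions vanishing in $B_1$. A nonzero element orthogonal to $u_1,\dots,u_{k-1}$ would thus be an eigenfunction of $\Omega$ vanishing in $B_1$, which is impossible. So the dimension is less than $k$, that is
$$
k-\nu(u_k)>\mathcal N_k-p_k .
$$
By Weyl's law $\mathcal N_k\sim(\gamma_Nf_N)^{-1}|B_1|\lambda_k^{N/2}$, where $\gamma_N=(2\pi)^N/(|B_1|f_N)$ is Pleijel's constant, and $\gamma_N<1$ by \cite{BM}. By Lemma \ref{l:local}, $p_k\leq r^N(\theta f_N)^{-1}|B_1|\lambda_k^{N/2}$ for large $k\in\mathcal I$. It remains to choose $\theta$ and $r$ so close to $1$ that $r^N\gamma_N<\theta$.
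\end{pfn}

\begin{pfn}{Corollary \ref{c:iff}}
The sequence satisfies \eqref{eq:courant}, and $k-n_k$ is nondecreasing. If $k-n_k\to\infty$, Theorem \ref{t:main} applies. Otherwise $k-n_k$ is bounded, and Theorem \ref{t:def} shows that $(n_k)$ is not a nodal count.
\end{pfn}

\begin{pfn}{Theorem \ref{t:two}}
We construct chambers $G=G_1\supset G_2\supset\dots$ such that the first $n$ eigenvalues of $G_n$ are simple and $u_n(G_n)$ has two nodal domains, for $n\geq2$. To pass from $G_n$ to $G_{n+1}$, first make the first $n+1$ eigenvalues simple by an inward deformation in a small piece of the boundary, using Lemma \ref{l:gen}. Then apply Lemma \ref{l:pipe} finitely many times with $k=n+1$. The capacity of $G_n\setminus G_{n+1}$ can be made arbitrarily small.

For $n\geq2$ let $\delta_n\leq1$ be given by Lemma \ref{l:usc} for $G_n$, with $K=n$, $\Lambda=\lambda_{n+1}(G_n)$, and $\theta$ less than the $L^2$-norms of the positive and negative parts of $u_n(G_n)$. We require that $G_n\setminus G_{n+1}$ has capacity less than $2^{-n}\delta$, and for $n\geq2$ that
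$$
\lambda_k(G_{n+1})-\lambda_k(G_n)\leq2^{-n}\min_{2\leq m\leq n}\delta_m\qquad(k\leq n).
$$

The open set $A=\bigcup_n(G\setminus\overline{G_n})$ has capacity less than $\delta$. Since the $G_n$ are smooth, $\cH=H^1_0(G;A)$ equals $\bigcap_nH^1_0(G_n)$. For each $k$ the sequence $\lambda_k(G_n)$ is bounded. So, by Rellich's theorem, the first $k$ eigenfunctions of $G_n$ converge along a subsequence to an orthonormal system in $\cH$. It follows that $\cH$ is infinite-dimensional and that $\lambda_k(\cH)=\lim_n\lambda_k(G_n)$.

Therefore Lemma \ref{l:usc} applies to $\cH$ and $G_n$ for every $n\geq2$. It shows that the first $n$ eigenvalues of $\cH$ are simple and that the $n$-th eigenfunction has $\nu\leq2$. By the choice of $\theta$ this eigenfunction changes sign, so $\nu=2$.
\end{pfn}

\end{document}
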